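\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\ZF}{\mathcal{Z}}
\newcommand{\ddt}{\frac{d}{dt}}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}

\title[A Short Proof of Unique Ergodicity]{A Short Proof of Unique Ergodicity for the Stochastic 2D Euler Equations with Fractional Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Constantin, Glatt-Holtz and Vicol that the 2D Euler equations on the torus, with arbitrarily weak fractional dissipation and white-in-time forcing on enough low modes, have exactly one invariant measure.
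\end{abstract}

\maketitle

\section{Introduction}

Statistical theories of two dimensional turbulence take for granted that a stirred, weakly damped fluid has a single statistically steady state. For the randomly forced Navier-Stokes equations this is a theorem, even when very few modes are forced \cite{HM}. When viscosity is replaced by plain friction much less is known; see \cite{BFZ} for a recent result with strong friction and bounded noise. Between these two models lies the system
\begin{equation}\label{eq:main}
d\omega+(\Lambda^\gamma\omega+u\cdot\nabla\omega)\,dt=\sigma\,dW,\qquad u=K*\omega,
\end{equation}
on $\TT=[-\pi,\pi]^2$, with $\Lambda=(-\Delta)^{1/2}$ and $K$ the Biot-Savart kernel. Constantin, Glatt-Holtz and Vicol \cite{CGV} proved that, however small $\gamma>0$ is, \eqref{eq:main} has exactly one invariant measure on $H^r$, $r>2$, once enough low modes are forced. This note gives a simpler proof of both existence and uniqueness.

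In \cite{CGV}, existence is obtained by carrying stochastic moment bounds from $L^p$ to $H^1$, and from there to Sobolev spaces of time-dependent order. The Feller property takes a second smoothing estimate and a stopping time argument. Uniqueness comes from exponential moments, Malliavin calculus, the asymptotic strong Feller property and irreducibility. The simplest proof of uniqueness known to us is the later one of Glatt-Holtz, Mattingly and Richards \cite[Section 3.3]{GMR}. They steer one solution toward another by a feedback on the low modes. They then apply a criterion for asymptotic couplings, adapted from \cite{HMS}, which rests on the ergodic decomposition and on Birkhoff's theorem in path space. Variants of this coupling give convergence of transition probabilities \cite[Section 6.2.3]{KS} and rates \cite[Section 4.5]{BKS}.

We keep the feedback and remove most of what surrounds it, in two ways. First, we estimate high derivatives of the velocity instead of the vorticity, and we do so path by path. The nonlinear term then carries only the factor $\|\omega\|_{L^p}$, just as it does for the difference of two solutions. One deterministic estimate, Lemma~\ref{lem:smooth}, reduces global existence, smoothing, the Feller property and tightness to bounds on this norm. Second, we do not compare two ergodic measures. We compare the fluid started from rest with an arbitrary invariant measure $\nu$, one time at a time. Girsanov's theorem and the Cauchy-Schwarz inequality show that the invariant measure generated from rest is absolutely continuous with respect to $\nu$, and this forces uniqueness. We need no ergodic theorem, no coupling criterion, no exponential moment of the solution, and no information about $\nu$.

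Several ingredients are borrowed. The stability estimate for the velocity in $L^2$, the use of It\^o's formula in $L^p$, and the inequality of Appendix~\ref{app:A} come from \cite{CGV}; we reprove them in the short forms needed here. The feedback is that of \cite{GMR}, without localization as in \cite{KS}, and goes back to \cite{Hairer,Mattingly}. Deducing absolute continuity of invariant measures from a change of measure is the method of F.-Y.~Wang's Harnack inequalities. The closest version is \cite[Theorem 2.1]{BWY}, which assumes an asymptotic log-Harnack inequality; we only need the cost of the control to be almost surely finite. Commutator estimates for the velocity go back to Kato and Ponce \cite{KP}.

\subsection{The Setting and the Noise}
Fix $r>2$ and $\gamma>0$. All solutions are real and have zero mean, and $\|\cdot\|_s=\|\Lambda^s\cdot\|_{L^2}$. The noise is that of \cite{CGV}:
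\[
\sigma\,dW=\sum_{k\in\ZF}\sigma_k\,dW^k,\qquad \sigma_k=q_ke_k,\qquad q_k\neq0,\qquad |q|^2:=\sum_{k\in\ZF}q_k^2 .
\]
Here $\ZF=-\ZF$ is a finite subset of $\mathbb Z^2\setminus\{0\}$ and the $W^k$ are independent Brownian motions. Each pair $\{e_k,e_{-k}\}$ consists, up to sign, of $\sin(k\cdot x)$ and $\cos(k\cdot x)$.

\subsection{Solutions and the Markov Semigroup}
Let $V^s$ be the space of divergence free, mean zero vector fields in $H^s$, and let $V=V^{r+1}$. The map $\omega\mapsto u=K*\omega$ is an isometry of $H^r$ onto $V$, and we identify the two spaces. Let $B(u,v)$ be the Leray projection of $u\cdot\nabla v$. Let $\Pi$ be the Fourier projection onto the frequencies in $\ZF$, and $V_\ZF=\Pi V$. The map $G\xi=\sum_k\xi_k\,K*\sigma_k$ is an isomorphism from $\mathbb R^\ZF$ onto $V_\ZF$.

For $\lambda\geq0$ and a continuous path $f\colon[0,\infty)\to V_\ZF$ with $f(0)=0$, consider the deterministic equation
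\begin{equation}\label{eq:path}
u(t)+\int_0^t\big(Au+B(u,u)\big)\,d\tau=u_0+f(t),\qquad A=\Lambda^\gamma+\lambda\Pi .
\end{equation}
Solutions are taken in $L^\infty_{loc}([0,\infty);V)\cap L^2_{loc}([0,\infty);V^{r+1+\gamma/2})$. With $\lambda=0$ and $f=GW$ this is \eqref{eq:main}. The case $\lambda>0$ is used in Section~\ref{sec:unique}.

\begin{proposition}[\bf Well-posedness]\label{prop:wp}
For each $u_0\in V$, equation \eqref{eq:path} has a unique solution. It is continuous with values in every $V^s$ for $t>0$, and for $t\geq 0$ if $u_0$ is smooth. For each $t>0$ and $s$, the map $(u_0,f|_{[0,t]})\mapsto u(t)\in V^s$ is continuous, where $f$ carries the uniform norm.
\end{proposition}

Write $\Phi_t(u_0,W)$ for the solution with $\lambda=0$ and $f=GW$, and set $P_t\phi(u_0)=\E\,\phi(\Phi_t(u_0,W))$. Uniqueness of solutions and independence of Brownian increments make $P_t$ a Markov semigroup on $V$. It is Feller, by Proposition~\ref{prop:wp} and dominated convergence. An invariant measure is a Borel probability measure $\nu$ on $V$ with $P_t^*\nu=\nu$ for all $t$. It is ergodic if $\nu(S)\in\{0,1\}$ whenever $P_t1_S=1_S$ holds $\nu$-a.e.\ for all $t$.

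\subsection{Notation}
\begin{itemize}
\item[(i)] $p$ is the least even integer with $p\geq4/\gamma$, and $\omega$ is always the vorticity of $u$.
\item[(ii)] $z(t)\in V_\ZF$ solves the linear equation $z(t)+\int_0^tAz\,d\tau=f(t)$. All norms on $V_\ZF$ are equivalent, and we write $|z|=\|z\|_0$. We set $w=u-z$ and $m=1+\|\omega\|_{L^p}+|z|$. Then \eqref{eq:path} becomes
\begin{equation}\label{eq:w}
\partial_tw+Aw+B(w+z,w+z)=0,\qquad w(0)=u_0 .
\end{equation}
\item[(iii)] $C$ may depend on $\gamma$, $r$, $\sigma$ and the indices $s,n$, but not on time, $u_0$ or $f$. The positive constants $c,C_0,C_1,C_*$ depend only on $\gamma$.
\end{itemize}

\subsection{Main Results}
The first result holds for every choice of $\ZF$.

\begin{theorem}[\bf Existence and Regularity]\label{thm:exist}
The Feller semigroup $P_t$ has an invariant measure. Every invariant measure $\nu$ is carried by $C^\infty$, and $\int\|u\|_s^n\,d\nu<\infty$ for all $s,n\geq1$.
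\end{theorem}

The proof is in Section~\ref{sec:exist}. It combines the pathwise estimate of Section~\ref{sec:path} with one application of It\^o's formula.

\begin{theorem}[\bf Unique Ergodicity]\label{thm:unique}
There is $C_*=C_*(\gamma)$ such that, if
\begin{equation}\label{eq:N}
\{k\in\mathbb Z^2:0<|k|\leq N\}\subset\ZF\qquad\text{for some $N\geq1$ with}\quad N^\gamma>C_*|q|^2,
\end{equation}
then $P_t$ has exactly one invariant measure, and this measure is ergodic.
\end{theorem}

This contains the main theorem of \cite{CGV}, in which $N$ depends on $\gamma$, $r$ and the norm $\|\sigma\|_{\mathbb L^{6/\gamma}}=\|(\sum_k\sigma_k^2)^{1/2}\|_{L^{6/\gamma}}$. Indeed, $\sum_k\sigma_k^2$ is at most $|q|^2$ and has mean $|q|^2/2$. It is therefore at least $|q|^2/4$ on a third of the torus, and so $|q|\leq C(\gamma)\|\sigma\|_{\mathbb L^{6/\gamma}}$. The proof is in Section~\ref{sec:unique}.

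\section{Pathwise Estimates. Smoothing and Well-posedness}\label{sec:path}

There is no probability in this section. We use the inequalities of Appendices~\ref{app:A} and \ref{app:B}.

\subsection{The Difference of Two Solutions}

\begin{lemma}[\bf Stability]\label{lem:stab}
Let $u$ and $\tilde u$ solve \eqref{eq:path} with the same $\lambda$ and $f$. Then $v=u-\tilde u$ satisfies
\begin{equation}\label{eq:stab}
\ddt\|v\|_0^2+\|v\|_{\gamma/2}^2+2\lambda\|\Pi v\|_0^2\leq C_0\|\omega\|_{L^p}^2\|v\|_0^2 .
\end{equation}
\end{lemma}

\begin{proof}
Pair $\partial_tv+Av+B(\tilde u,v)+B(v,u)=0$ with $v$. The first nonlinear term drops out. By \eqref{eq:B1} and interpolation the second is at most
\[
C(\gamma)\|\omega\|_{L^p}\|v\|_0\|v\|_{\gamma/2}\leq\tfrac12\|v\|_{\gamma/2}^2+\tfrac12C_0\|\omega\|_{L^p}^2\|v\|_0^2 .\qedhere
\]
\end{proof}

No norm of $\tilde u$ appears in \eqref{eq:stab}. This is why we shall need no information about $\nu$.

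\subsection{Higher Derivatives}

\begin{lemma}[\bf Smoothing]\label{lem:smooth}
Let $s>1$ and $\beta=1+2s/\gamma$. Let $w$ solve \eqref{eq:w}, or a Galerkin truncation of it, and be smooth in $x$ for $t>0$. Then for $t>0$
\begin{gather}
\ddt\|w\|_s^2+\|w\|_{s+\gamma/2}^2\leq Cm^{2\beta+2},\label{eq:Hs}\\
\|w(t)\|_s^2\leq C\Big(1+\frac1t\Big)^\beta\int_0^te^{-(t-\tau)}m(\tau)^{2\beta+2}\,d\tau .\label{eq:smooth}
\end{gather}
\end{lemma}

\begin{proof}
Note that $\|u\|_0+\|w\|_0\leq Cm$. For $a,\delta,L>0$, splitting frequencies at $|k|^{2\delta}=L$ gives
\begin{equation}\label{eq:split}
L\|w\|_a^2\leq\|w\|_{a+\delta}^2+L^{1+a/\delta}\|w\|_0^2 .
\end{equation}
We pair \eqref{eq:w} with $\Lambda^{2s}w$ and write
\[
\Lambda^s(u\cdot\nabla u)=[\Lambda^s,u\cdot\nabla]u+u\cdot\nabla\Lambda^sw+u\cdot\nabla\Lambda^sz .
\]
The middle term is orthogonal to $\Lambda^sw$, and the term $\lambda\Pi w$ has a favorable sign. Hence, by \eqref{eq:B2},
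\begin{align*}
\ddt\|w\|_s^2+2\|w\|_{s+\gamma/2}^2
&\leq C\|\omega\|_{L^p}\|u\|_{s+\gamma/4}\|w\|_{s+\gamma/4}+C\|u\|_0|z|\,\|w\|_s\\
&\leq Cm\|w\|_{s+\gamma/4}^2+Cm^3 .
\end{align*}
Now \eqref{eq:split} with $a=s+\gamma/4$, $\delta=\gamma/4$ and $L=Cm$ gives \eqref{eq:Hs}. Next, \eqref{eq:split} with $a=s$, $\delta=\gamma/2$ and $L=1+\beta/t$ turns \eqref{eq:Hs} into
\[
\ddt\big(e^tt^\beta\|w\|_s^2\big)\leq Ce^t(1+t)^\beta m^{2\beta+2}.
\]
If $w$ is smooth up to $t=0$, integration gives \eqref{eq:smooth}. In general, move the origin of time to $\varepsilon>0$ and let $\varepsilon\to0$.
\end{proof}

\subsection{Construction of Solutions}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
Uniqueness follows from \eqref{eq:stab} and Gr\"onwall's lemma.

Let $w_j$ be the Galerkin approximations of \eqref{eq:w}, for which $m\leq C(1+\|w_j\|_{r+1}+|z|)$. By \eqref{eq:Hs} with $s=r+1$, they are bounded in the solution class on an interval $[0,T]$ whose length depends only on bounds for $\|w(0)\|_{r+1}$ and $|z|$. By \eqref{eq:smooth} they are bounded in every $V^s$ away from $t=0$. Since $\partial_tw_j$ is bounded in $V^{-\gamma}$, the Arzel\`a-Ascoli theorem gives a subsequence converging in $C([0,T];V^r)$. The limit is a solution, smooth in $x$ for $t>0$.

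The vorticities $\theta$ of $w$ and $\zeta$ of $z$ satisfy
$\partial_t\theta+\Lambda^\gamma\theta+u\cdot\nabla\theta=-u\cdot\nabla\zeta-\lambda\Pi\theta$.
Multiply by $\theta^{p-1}$, and use \eqref{eq:poincare} and $\|u\|_{L^p}\leq C(\|\theta\|_{L^p}+|z|)$, to get
\[
\ddt\|\theta\|_{L^p}^p\leq C(1+\lambda+|z|^2)(1+\|\theta\|_{L^p}^p).
\]
So $m$ stays bounded on bounded time intervals, and by \eqref{eq:Hs} so does $\|w\|_{r+1}$. The solution is therefore global. For smooth $u_0$, apply this with $r$ arbitrarily large.

All these bounds are uniform along a convergent sequence of data $(u_0,f)$. By the same compactness and by uniqueness, the corresponding solutions converge in $C([0,t];V^r)$. At time $t$ they are bounded in every $V^s$ by \eqref{eq:smooth}, so they converge in every $V^s$ by interpolation.
\end{proof}

\section{Moment Bounds. Existence and Regularity of Invariant Measures}\label{sec:exist}

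In this section $\lambda=0$, $f=GW$, and $u_0$ is deterministic and smooth.

\subsection{The Vorticity in $L^p$}

\begin{lemma}[\bf Lebesgue Moments]\label{lem:Lp}
If $n$ is a positive multiple of $p$, then
\begin{equation}\label{eq:Lp}
\E\|\omega(t)\|_{L^p}^n\leq e^{-ct}\|\omega(0)\|_{L^p}^n+C .
\end{equation}
If $u_0=0$, then almost surely
\begin{equation}\label{eq:avg}
\limsup_{t\to\infty}\frac1t\int_0^t\|\omega\|_{L^p}^2\,d\tau\leq C_1|q|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The functional $X=\|\omega\|_{L^p}^n$ is a continuous polynomial on $L^p$, and $\omega-\sigma W$ is $C^1$ in time with values in $L^p$, so It\^o's formula applies. The transport term contributes nothing. By \eqref{eq:poincare} the dissipation contributes at most $-ncX$. By H\"older's inequality the second derivative of $X$ in the direction $\sigma_k$ is at most $n(n-1)\|\omega\|_{L^p}^{n-2}\|\sigma_k\|_{L^p}^2$, and $\|\sigma_k\|_{L^p}\leq2\pi|q_k|$. Young's inequality now gives
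\begin{equation}\label{eq:ito}
dX+cX\,dt\leq C(n,\gamma)|q|^n\,dt+dM,\qquad d\langle M\rangle\leq C\|\omega\|_{L^p}^{2n-2}\,dt,
\end{equation}
where $M$ is a continuous local martingale starting at $0$. Multiplying by $e^{ct}$, localizing and using Fatou's lemma, we obtain \eqref{eq:Lp}.

Now let $u_0=0$ and $n=p$. The bound \eqref{eq:Lp} for the exponent $2p$ gives $\E\langle M\rangle_t\leq Ct$. By Doob's inequality $\sum_{j\geq0}4^{-j}\,\E\sup_{t\leq2^j}M_t^2<\infty$, so $M_t/t\to0$ almost surely. Integrating \eqref{eq:ito} shows that $\limsup t^{-1}\int_0^tX\,d\tau\leq C(p,\gamma)|q|^p/c$, and \eqref{eq:avg} follows by Jensen's inequality.
\end{proof}

\subsection{Invariant Measures}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Here $z$ is a finite dimensional Ornstein-Uhlenbeck process, so its moments are bounded in time. Raise \eqref{eq:smooth} to the power $n$, use Jensen's inequality, and insert \eqref{eq:Lp}. For all $s>1$ and $n\geq1$ this gives
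\begin{equation}\label{eq:mom}
\sup_{t\geq1}\E\|u(t)\|_s^{2n}<\infty,\qquad\limsup_{t\to\infty}\E\|u(t)\|_s^{2n}\leq C,
\end{equation}
with $C$ independent of the smooth datum $u_0$. Since $V^{r+2}$ is compactly embedded in $V$, the laws $P_t^*\delta_0$, $t\geq1$, are tight. By the Krylov-Bogolyubov theorem there are $T_j\to\infty$ such that the weak limit
\begin{equation}\label{eq:mu}
\mu=\lim_{j\to\infty}\frac1{T_j}\int_1^{T_j+1}P_t^*\delta_0\,dt
\end{equation}
exists and is invariant.

Any invariant measure $\nu=P_1^*\nu$ is carried by $C^\infty$, by Proposition~\ref{prop:wp}. For $\phi=\min(\|\cdot\|_s^{2n},R)$, Fatou's lemma and \eqref{eq:mom} give $\int\phi\,d\nu=\limsup_{t\to\infty}\int P_t\phi\,d\nu\leq C$. Let $R\to\infty$.
\end{proof}

\section{Absolute Continuity. Uniqueness of the Invariant Measure}\label{sec:unique}

We take $C_*=C_0C_1$ and let $\mu$ be the measure in \eqref{eq:mu}. Uniqueness is a consequence of the following statement.

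\begin{proposition}[\bf Absolute Continuity]\label{prop:ac}
If \eqref{eq:N} holds, then $\mu\ll\nu$ for every invariant measure $\nu$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Suppose that $\nu\neq\mu$ is invariant, and let $\eta_+-\eta_-$ be the Jordan decomposition of $\eta=\nu-\mu$. Both parts are nonzero, because $\eta$ has total mass zero. The measure $P_t^*\eta_\pm$ is nonnegative and dominates $\pm P_t^*\eta=\pm\eta$, so it dominates $\eta_\pm$. The two have the same mass, so they are equal. After normalization, $\eta_+$ and $\eta_-$ are thus mutually singular invariant measures. But $\mu$ cannot be absolutely continuous with respect to both.

If $\mu(S)>0$ and $P_t1_S=1_S$ holds $\mu$-a.e.\ for all $t$, then $\mu(\,\cdot\,|\,S)$ is invariant. It therefore equals $\mu$, and $\mu(S)=1$. So $\mu$ is ergodic.
\end{proof}

It remains to prove Proposition~\ref{prop:ac}. Fix an invariant measure $\nu$ and a random field $y$ with law $\nu$, independent of $W$. We use the filtration generated by $y$ and $W$.

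\subsection{The Feedback}
Let $u(t)=\Phi_t(0,W)$ be the solution started from rest. It also solves \eqref{eq:path} with
\[
\lambda=N^\gamma,\qquad f(t)=GW(t)+\lambda\int_0^t\Pi u\,d\tau .
\]
Let $\tilde u$ be the solution of \eqref{eq:path} with this $\lambda$ and $f$ and with datum $y$. It is adapted, by Proposition~\ref{prop:wp}. Put $v=u-\tilde u$ and $h=\lambda G^{-1}\Pi v$. Moving the term $\lambda\Pi\tilde u$ to the right side of \eqref{eq:path} shows that
\begin{equation}\label{eq:shift}
\tilde u(t)=\Phi_t\Big(y,\;W+\int_0^\cdot h\,d\tau\Big).
\end{equation}
Frequencies outside $\ZF$ satisfy $|k|^\gamma\geq\lambda$, so $\|v\|_{\gamma/2}^2+2\lambda\|\Pi v\|_0^2\geq\lambda\|v\|_0^2$. Lemma~\ref{lem:stab} therefore gives
\[
\|v(t)\|_0^2\leq\|y\|_0^2\exp\Big(C_0\int_0^t\|\omega\|_{L^p}^2\,d\tau-N^\gamma t\Big).
\]
By \eqref{eq:avg} and \eqref{eq:N}, the right side decays exponentially, almost surely. Hence
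\begin{equation}\label{eq:sync}
\|u(t)-\tilde u(t)\|_0\to0\qquad\text{and}\qquad I:=\int_0^\infty|h|^2\,dt<\infty\qquad\text{almost surely}.
\end{equation}

\subsection{The Change of Measure}
Fix $t,R>0$ and a Borel function $\phi\colon V\to[0,1]$. Let $h_R$ be $h$, switched off once $\int_0^\cdot|h|^2\,d\tau$ reaches $R$, and set
\[
Y=\Phi_t\Big(y,\;W+\int_0^\cdot h_R\,d\tau\Big),\qquad D=\exp\Big(-\int_0^th_R\cdot dW-\frac12\int_0^t|h_R|^2\,d\tau\Big).
\]
By Girsanov's theorem, under $D\,d\Prb$ the shifted path is a Brownian motion on $[0,t]$, independent of $y$, and $y$ still has law $\nu$. Under this measure $Y$ thus has law $P_t^*\nu=\nu$. Also $\E D^{-1}\leq e^R$, since $D^{-1}$ is at most $e^R$ times the exponential martingale of $\int h_R\cdot dW$. By the Cauchy-Schwarz inequality,
\[
\E\,\phi(Y)\leq\big(\E D^{-1}\big)^{1/2}\big(\E\,D\phi(Y)^2\big)^{1/2}\leq e^{R/2}\Big(\int\phi\,d\nu\Big)^{1/2}.
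\]
On the event $\{I<R\}$ we have $Y=\tilde u(t)$, by \eqref{eq:shift}. Therefore, for every $t$,
\begin{equation}\label{eq:harnack}
\E\,\phi(\tilde u(t))\leq\Prb(I\geq R)+e^{R/2}\Big(\int\phi\,d\nu\Big)^{1/2}.
\end{equation}

\subsection{Passage to the Limit}

\begin{proof}[Proof of Proposition~\ref{prop:ac}]
Let $\phi\colon V\to[0,1]$ be Lipschitz for the norm $\|\cdot\|_0$. By \eqref{eq:sync} and bounded convergence, $P_t\phi(0)-\E\,\phi(\tilde u(t))\to0$. Averaging \eqref{eq:harnack} in time as in \eqref{eq:mu}, we get
\[
\int\phi\,d\mu\leq\Prb(I\geq R)+e^{R/2}\Big(\int\phi\,d\nu\Big)^{1/2}.
\]
Let $F\subset V$ be compact with $\nu(F)=0$, and take $\phi=(1-j\operatorname{dist}(\cdot,F))_+$, with the distance measured in $\|\cdot\|_0$. These functions decrease to $1_F$ as $j\to\infty$, so $\mu(F)\leq\Prb(I\geq R)$. Letting $R\to\infty$ gives $\mu(F)=0$, by \eqref{eq:sync}. Since $\mu$ is inner regular, $\mu\ll\nu$.
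\end{proof}

\appendix

\section{The dissipation in $L^p$}\label{app:A}

The following is the part of \cite[Appendix A]{CGV} that we need. It follows directly from a lower bound on the kernel; for a related use of such a bound see \cite{Li}.

\begin{lemma}[\bf Poincar\'e Inequality]
There is $c=c(\gamma)>0$ such that every smooth $\theta$ of zero mean satisfies
\begin{equation}\label{eq:poincare}
\int_{\TT}\theta^{p-1}\Lambda^\gamma\theta\,dx\geq c\|\theta\|_{L^p}^p .
\end{equation}
\end{lemma}

\begin{proof}
If $\gamma\geq2$, then $p=2$ and Parseval's identity suffices. If $\gamma<2$, we use the formula \cite{CC,RS}
\[
\Lambda^\gamma\theta(x)=\mathrm{p.v.}\int_{\TT}(\theta(x)-\theta(x'))\,\mathcal K(x-x')\,dx',\qquad\mathcal K(x)=c_\gamma\sum_{k\in\mathbb Z^2}|x-2\pi k|^{-2-\gamma},\quad c_\gamma>0 .
\]
The kernel is even and $\kappa=\inf\mathcal K>0$. Symmetrizing, the left side of \eqref{eq:poincare} equals $\frac12\iint J\,\mathcal K$, where
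\[
J=\big(\theta(x)-\theta(x')\big)\big(\theta(x)^{p-1}-\theta(x')^{p-1}\big)\geq0 .
\]
It is thus at least $\frac\kappa2\iint J$. The cross terms in $\iint J$ vanish because $\int\theta=0$, which leaves $4\pi^2\kappa\|\theta\|_{L^p}^p$.
\end{proof}

\section{The nonlinear term}\label{app:B}

We recall the classical commutator estimate of Kato-Ponce and Kenig-Ponce-Vega \cite{KP,KPV}, in the periodic form recorded in \cite[Lemma A.1]{CTV}. Let $s>1$, and let $a,p_1,\dots,p_4\in(1,\infty)$ satisfy $1/a=1/p_1+1/p_2=1/p_3+1/p_4$. Then, for smooth $f,g$ of zero mean,
\begin{equation}\label{eq:KP}
\|\Lambda^s(fg)-f\Lambda^sg\|_{L^a}\leq C\big(\|\nabla f\|_{L^{p_1}}\|\Lambda^{s-1}g\|_{L^{p_2}}+\|\Lambda^sf\|_{L^{p_3}}\|g\|_{L^{p_4}}\big).
\end{equation}

\begin{lemma}[\bf Trilinear Bounds]
Let $u\in V$ have vorticity $\omega$, and let $v\in V^{\gamma/4}$. Then
\begin{equation}\label{eq:B1}
|\langle v\cdot\nabla u,v\rangle|\leq C(\gamma)\|\omega\|_{L^p}\|v\|_{\gamma/4}^2 .
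\end{equation}
If $u$ is smooth and $s>1$, then also
\begin{equation}\label{eq:B2}
|\langle[\Lambda^s,u\cdot\nabla]u,v\rangle|\leq C\|\omega\|_{L^p}\|u\|_{s+\gamma/4}\|v\|_{\gamma/4}.
\end{equation}
\end{lemma}

\begin{proof}
Define $b$ by $1/p+2/b=1$. Since $1/p\leq\gamma/4$, the Sobolev embedding gives $H^{\gamma/4}\subset H^{1/p}\subset L^b$. The Calder\'on-Zygmund inequality gives $\|\nabla u\|_{L^p}\leq C(p)\|\omega\|_{L^p}$. Now \eqref{eq:B1} is H\"older's inequality. For \eqref{eq:B2}, apply \eqref{eq:KP} to $f=u_j$ and $g=\partial_ju_i$, with $p_1=p_4=p$ and $p_2=p_3=b$. Then $a$ is the exponent dual to $b$, and we pair the result with $v\in L^b$.
\end{proof}

\end{document}
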